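# Recognizing minimally tough graphs is hard for planar bipartite graphs and for bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katona, Kovács and Varga proved that recognizing minimally $t$-tough graphs is DP-complete for every positive rational $t$, and left the bipartite case open. We prove that for every rational $t\in(0,1]$ the problem is DP-complete for planar bipartite graphs of bounded degree and arbitrarily large girth. For $t=1$, maximum degree three suffices. For every rational $t>1$ we prove DP-completeness for graphs of bounded degree. Our construction also shows that recognizing 1-tough planar graphs and recognizing 1-tough cubic bipartite graphs are coNP-complete.

## 1. Introduction

Let $\omega(G)$ be the number of components of a graph $G$. The graph is *$t$-tough* if $|S|\ge t\,\omega(G-S)$ whenever $\omega(G-S)\ge2$. Its *toughness* $\tau(G)$ is the largest such $t$, and is infinite for complete graphs. It is *minimally $t$-tough* if $\tau(G)=t$ and $\tau(G-e)<t$ for every edge $e$. For fixed $t$, call the two recognition problems $t$-TOUGH and MIN-$t$-TOUGH. The class DP consists of the intersections of a language in NP with a language in coNP.

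### Previous results

- Katona, Kovács and Varga [8] proved that MIN-$t$-TOUGH is DP-complete for every rational $t>0$. Their graphs contain cliques of unbounded size. They left the bipartite case open, and it is still listed as open by Gollin, Milanič and Ogrin [7] in 2026.
- $t$-TOUGH is coNP-complete [2]. It remains so for bipartite graphs when $t=1$ [10] and when $t<1$ [9].
- 1-TOUGH is coNP-complete for cubic graphs [3] and for $r$-regular bipartite graphs with $r\ge6$ [9]. The cubic bipartite case was posed in [3], and the cases $r=3,4,5$ are left open in [9].
- The complexity of toughness for planar graphs is a long-standing question; see the surveys [1, 4]. To our knowledge it has remained open.

### New results

**Theorem 1.** *For every rational $t>0$ there is a constant $\Delta(t)$, with $\Delta(1)=3$, such that the following hold.*

1. *MIN-$t$-TOUGH is DP-complete for graphs of maximum degree at most $\Delta(t)$.*
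2. *If $t\le1$, then for every fixed $g$ it is DP-complete for planar bipartite graphs of maximum degree at most $\Delta(t)$ and girth at least $g$.*

*On each of these classes, $t$-TOUGH is coNP-complete.*

A bipartite graph on at least three vertices has toughness at most 1, so part 2 settles the bipartite problem for every possible $t$. The bound $\Delta(1)=3$ is optimal, as the problems are trivial for maximum degree two.

**Theorem 2.** *For every $r\ge3$, 1-TOUGH is coNP-complete for $r$-regular bipartite graphs.*

### The reduction

All formulas are in conjunctive normal form. We may assume that formulas and clauses are nonempty, and that no variable occurs twice in a clause. A formula $\varphi$ has exactly one of three *types*:

- *satisfiable*;
- *minimal*: it is unsatisfiable, but $\varphi-C$ is satisfiable for every clause $C$;
- *redundant*: $\varphi-C$ is unsatisfiable for some clause $C$.

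For a minimal formula, $\alpha_C$ denotes an assignment that falsifies $C$ and no other clause. Papadimitriou and Wolfe [12] proved that recognizing minimal formulas is DP-complete. Since $t$-TOUGH is in coNP and MIN-$t$-TOUGH is in DP [8], Theorem 1 follows from the next statement.

**Proposition 3.** *Fix $t$ and one of the classes in Theorem 1. From a formula $\varphi$ one can construct in polynomial time a graph in that class which*

- *is not $t$-tough if $\varphi$ is satisfiable;*
- *is minimally $t$-tough if $\varphi$ is minimal;*
- *is $t$-tough even after the deletion of some edge if $\varphi$ is redundant.*

For $t=1$, our graph is spanned by two cycles. A set violating 1-toughness must miss one of them and must cut the other into pieces with no edges between them. This condition encodes a planar formula. Other values of $t$ are reached by inserting fixed gadgets. The device of deleting edges from a fixed gadget until all its edges are needed is taken from [8], as is the use of cliques whose vertices have degree $\lceil 2t\rceil$.

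Throughout, $\lambda=1/t$ and $g\ge4$. For $t\le1$, a connected graph $G$ is $t$-tough if and only if $\omega(G-S)\le\lambda|S|$ for all nonempty $S$.

## 2. Making the formula planar

A *plane formula* is a formula with a plane embedding of its variable–clause incidence graph. It is *bimodal* if, around each variable, the positive occurrences are consecutive.

**Lemma 4.** *Every formula $\varphi$ can be transformed in polynomial time into a bimodal plane formula of the same type.*

*Proof.* **Step 1: bounding degrees.** We use two operations, each with a new variable $y$.

- (S1) Replace a clause $A\vee B$ by $A\vee y$ and $\neg y\vee B$.
- (S2) Replace two occurrences of a literal $\ell$ by $y$, and add the clause $\neg y\vee\ell$.

Both preserve satisfiability. They also preserve whether deleting a given old clause leaves a satisfiable formula; in (S1), deleting either new clause corresponds to deleting $A\vee B$. If $\varphi$ is minimal, deleting the clause added by (S2) also leaves a satisfiable formula: take $y=1$ and $\alpha_C$, where $C$ is one of the two changed clauses. So both operations preserve the type. Hence we may assume that each clause has at most three literals and each variable has at most three occurrences.

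**Step 2: a plane network of constraints.** Draw the incidence graph with straight edges in general position. Replace each edge by a *bundle* of four parallel *strands*. The *nodes* of the network are the variables, the clauses and the crossings of strands. They cut the strands into *pieces*, and each piece carries one bit.

If the four bits at one end of a bundle are $r_1,\dots,r_4$, the *value* of the bundle at that end is
$$r_1r_2+r_3r_4\pmod 2 .$$
Call strands 1 and 2 *partners*, and likewise strands 3 and 4. The constraints are as follows.

- At a crossing, opposite pieces carry equal bits.
- At a clause, some bundle has value 1.
- At a variable, a positive and a negative bundle do not both have value 1.

The network is satisfiable exactly when $\varphi$ is. Without the constraint at a clause $C$, it is satisfiable exactly when $\varphi-C$ is. We claim:

$(*)$ *If $\varphi$ is minimal, then every assignment to the pieces at one node that violates its constraint extends to an assignment satisfying all other constraints.*

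In each case we choose a clause $C$. Unless stated otherwise, strands are constant and each bundle has the truth value of its literal under $\alpha_C$.

*At a clause,* let $C$ be that clause. Its bundles have prescribed value 0, in agreement with $\alpha_C$.

*At a variable,* bundles of both signs have value 1. One of its two literals, say $\ell$, occurs only once. Let $C$ be a clause reached by a bundle of $\neg\ell$ with value 1. Then $\alpha_C$ makes $\ell$ true, so each prescribed value is at least the truth value under $\alpha_C$. Keeping the prescribed bits on these bundles satisfies every clause constraint.

*At a crossing,* extend the four prescribed bits along the two strands. At least one strand changes its bit at the crossing. Let $C$ be the clause at the end of its bundle. Give its partner the bit 1, and choose the other two bits so that the bundle has value 0 at its variable. It then has value 1 at $C$. Give the partner of the second strand the bit 0, and choose the other two bits of that bundle so that it has its truth value at both ends. This proves $(*)$.

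**Step 3: replacing constraints by formulas.** Each node meets at most 12 pieces. Express its constraint as a formula drawn in a disc, with the variables for those pieces on the boundary in their cyclic order.

Remove crossings inside the disc with Lichtenstein's crossover [11]. This is a plane formula in a disc, with boundary variables $a,b,a',b'$ in this order, whose boundary values extend to a satisfying assignment exactly when $a=a'$ and $b=b'$.

Next, as in [11, 13], replace each internal variable with several occurrences by a cycle of implications having one copy per occurrence. Do this also for each boundary variable that occurs, with one extra copy that stays on the boundary. Every internal variable now has at most three occurrences. Every boundary variable has at most one occurrence of each sign, and reversing its cycle swaps their positions. Choose the directions so that, for each piece, the positive occurrences in its two discs lie on the same side of the piece.

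Finally, delete clauses from each disc for as long as the set of extendable boundary assignments stays the same. This takes constant time per disc. The union $\psi$ of the resulting formulas is plane and bimodal, and it is satisfiable exactly when $\varphi$ is.

Suppose $\varphi$ is minimal. Deleting any clause of $\psi$ lets its disc accept a previously forbidden boundary assignment, so $\psi$ is minimal by $(*)$. Suppose instead that $\varphi-C$ is unsatisfiable. Then $\psi$ stays unsatisfiable without the nonempty set of clauses in the disc of $C$, so $\psi$ is redundant. ∎

## 3. A plane system of gadgets

### Gadgets and rules

A gadget is a sequence of vertices. Consecutive vertices are joined by a *bar*, written $-$, or by a *thread*, written $\sim$. Later, bars become edges and threads become long paths.

- A **chain** with $k\ge1$ *cells* is
$$v_0-u_1\sim W_1\sim v_1-u_2\sim W_2\sim v_2-\cdots-u_k\sim W_k\sim v_k-u_{k+1}.$$
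Cell $W_i$ is a possibly empty sequence of vertices, called *pins*, separated by threads. It has an additional edge $u_iv_i$, its *arch*. The *ports* of the chain are its pins and its two *ends* $v_0$ and $u_{k+1}$.
- A **fork** is $a-c-b$, and all its vertices are ports. We also allow the *narrow fork* $c-a$, in which $b$ is another name for $a$. Unless stated otherwise, everything in Sections 3 and 4 applies to both versions.
- The **ground** is $p_0\sim W_0\sim q_0$. Its ports are the pins of its cell $W_0$.

We will join pairs of ports by *links*. Let $X$ be a set of gadget vertices other than $p_0,q_0$. A cell is *occupied* if $X$ contains one of its pins. Call $X$ a *solution* if it obeys these rules.

- (R0) The ground cell is unoccupied.
- (R1) No bar has both ends in $X$.
- (R2) The arch of each occupied cell of a chain has an end in $X$.
- (R3) Each link has an end in $X$.

Chains have the following property.

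$(\dagger)$ *If a chain obeys (R1) and (R2) and has both ends in $X$, then one of its cells is unoccupied.*

Indeed, otherwise $v_0\in X$ successively gives $u_1\notin X$, $v_1\in X$, $u_2\notin X$, and so on, up to $u_{k+1}\notin X$.

For $0\le j\le k+1$, define the *state*
$$\sigma_j=\{v_i:i<j\}\cup\{u_i:i>j\}\cup\bigcup_{1\le i\le k,\ i\ne j}W_i .$$
Every state obeys (R1) and (R2). For $1\le j\le k$, it contains both ends and *omits cell $j$*. The states $\sigma_0$ and $\sigma_{k+1}$ contain all pins, and each *omits one end*.

### The system of a formula

Take the bimodal plane formula given by Lemma 4, discarding unused variables. Choose a rooted spanning tree of the dual of its incidence graph.

For each nonroot face $\Phi$, the tree edge to its parent crosses an incidence edge, say an occurrence of $\ell$ in $C$. Apply (S1) three times along this edge: replace the occurrence by $z_3$, and insert the clauses
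$$B_1=\ell\vee\neg z_1,\qquad B_2=z_1\vee\neg z_2,\qquad B_3=z_2\vee\neg z_3 .$$
The new variables and clauses depend on $\Phi$. Call the resulting formula $\psi$. It is bimodal and has the same type and the same faces as before.

Give each variable and clause a *home corner*, that is, an angle between consecutive incident edges. The face containing that corner is its *home face*. For each nonroot face $\Phi$:

- $B_1$ and $B_3$ have home face $\Phi$;
- $z_1$, $B_2$ and $z_2$ have the parent of $\Phi$ as home face.

For any other variable occurring with both signs, choose a corner between a positive and a negative occurrence. The remaining choices are arbitrary.

Represent each clause by a chain with one cell per literal. Represent each variable by a chain with two cells, one for each of its literals. Represent each nonroot face by a chain with one cell, and the root face by the ground. Add the following links, creating a new pin whenever a link enters a cell.

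- (L1) For each occurrence of a literal, link its cell in the clause to its cell in the variable.
- (L2) Link both ends of each clause chain and each variable chain to the cell of its home face.
- (L3) For each nonroot face $\Phi$ and $i=1,2$, take a new fork. Link the $i$th end of the chain of $\Phi$ to $c$. Link $a$ to one cell of $z_i$, and $b$ to the other.

Regard gadgets as points. The links can be drawn without crossings so that their cyclic order at each gadget agrees with the order of its ports, up to reversal. To see this, put each face gadget inside its face. Draw the links (L1) along the incidence edges, and each pair (L2) side by side through the home corner. The two links from the ends of the chain of $\Phi$ run side by side towards $B_2$, and then to forks placed in $\Phi$ near $z_1$ and $z_2$. Nothing separates these two links, because the home face of $B_2$ is not $\Phi$. The other two links of each fork enter $z_i$ between its two incidence edges. Order the cells and pins according to this drawing.

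**Lemma 5.** *The system has the following properties.*

(a) *It has a solution if and only if $\psi$ is satisfiable.*

(b) *If some $X$ obeys all rules except possibly (R2) in the chain of a clause $C$, then $\psi-C$ is satisfiable.*

(c) *If $\psi$ is minimal, then for every link or arch $e$, some $X$ obeys all rules except possibly the rule for $e$.*

(d) *Call $X$* full *if it contains all pins, including those of the ground, meets every arch, and obeys (R1) and (R3). Every bar is disjoint from some full set. Every link has both ends in some full set.*

*Proof.* Suppose $X$ obeys all rules except possibly (R2) in clause chains. We show by induction from the root that every face cell is unoccupied. For the root this is (R0).

Suppose it holds for the parent of $\Phi$. By (L2), both ends of the chain of $z_i$ are in $X$, so one of its cells is unoccupied by $(\dagger)$. In the corresponding fork, $a$ or $b$ is therefore in $X$, and $c$ is not. This holds for $i=1,2$, so both ends of the chain of $\Phi$ are in $X$. By $(\dagger)$, its cell is unoccupied.

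It follows that all variable and clause chains have both ends in $X$. Each variable has an unoccupied cell, so some assignment makes every literal with an occupied variable cell true. A clause chain obeying (R2) has an unoccupied cell, and the link (L1) from that cell shows that the clause has a true literal. This proves (b) and the forward direction of (a).

Given an assignment $\alpha$, make the following *standard choices*:

- each variable chain omits the cell of its false literal;
- each satisfied clause omits the cell of a true literal;
- each face chain omits its cell;
- each fork contributes $\{a,b\}$, and the ground contributes nothing.

If $\alpha$ satisfies $\psi$, these choices give a solution. This completes (a).

For (c), use the standard choices with the following changes.

*A link (L1) or (L2) at a clause $C$.* Use $\alpha_C$, and let the chain of $C$ omit the cell or end incident with the link.

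*A link (L2) at a variable $x$.* Choose a clause $C$ containing a literal of $x$, and use $\alpha_C$. Let the chain of $C$ omit the cell of that literal. Let the chain of $x$ omit the end incident with the link.

*A link (L3) at the fork for $\Phi$ and $z_i$.* The assignment $\alpha_{B_1}$ has $z_1=z_2=1$, since otherwise flipping $z_1$ would satisfy $\psi$. Similarly, $\alpha_{B_3}$ has $z_1=z_2=0$, since otherwise flipping $z_2$ would satisfy $\psi$. Use either assignment. Let the falsified clause, whose home face is $\Phi$, omit an end. Let the chain of $\Phi$ omit the end linked to the fork. Only the link at $c$ violates a rule. If the fork now contributes $\{c\}$ instead, only its link to the cell of the false literal of $z_i$ violates a rule. The two assignments thus cover all three links.

*An arch.* In a minimal formula each variable occurs with both signs, so every cell has a pin. Choose a pin in the cell of the arch, take the set just constructed for its link, and add the pin.

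For (d), take all pins, the vertex $c$ of each fork, and the state $\sigma_0$ in each chain. This set is full, because every link ends at a pin or at a vertex $c$. It remains full if one chain changes to $\sigma_{k+1}$. It also remains full if one chain changes to its pins together with
$$\{u_1,\dots,u_j\}\cup\{v_{j+1},\dots,v_k\}\qquad(0\le j\le k),$$
which avoids the bar $v_ju_{j+1}$. Finally, when the chain end linked to a fork is in the set, that fork may change to $\emptyset$ or to $\{a,b\}$. These choices cover all bars and links. ∎

## 4. The case $t=1$

### Construction

Draw the system with polygonal links, with the ground as the lowest point and the other gadgets at distinct horizontal coordinates. In a small disc around each of those other gadgets, replace the point by a horizontal segment carrying its vertices. Draw its arches just above the segment, and bend its links so that they reach their ports from below. The agreement of cyclic orders makes this possible without crossings. Draw the ground similarly, with its links arriving from above.

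Choose points $p$ and $q$ to the left and right of the drawing. Draw a left-to-right polygonal curve $\gamma$ from $p$ to $q$ that lies above the ground and contains all the other gadget segments. Draw a second curve $\gamma'$ from $p$ to $q$ just below $\gamma$. We may assume that links cross these curves transversally and outside the gadget segments. A link leaving a port on $\gamma$ first meets $\gamma'$.

Starting from a grid drawing [6] of the system with its links subdivided, all this takes polynomial time and gives polynomially many crossings.

Orient each link from a port $s'_0$ on $\gamma$ to its other port $s_{m+1}$, where $m$ is its number of crossings. Replace its $i$th crossing by two vertices $s_i,s'_i$ that are consecutive on the crossed curve and joined by a new bar. The link becomes the path
$$s'_0\,s_1\,s'_1\,s_2\cdots s_m\,s'_m\,s_{m+1}.$$
Call the edges $s'_is_{i+1}$ *jumps*. The two jumps at a crossing lie on opposite sides of the curve, so either order of $s_i,s'_i$ preserves planarity. Choose the order so that:

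$(\ddagger)$ *If $s'_i$ and $s_{i+1}$ lie on the same curve, then $s_i$ lies between them on that curve.*

The hypothesis never holds for $i=0$.

Make $p$ and $q$ vertices. Along $\gamma\cup\gamma'$, join consecutive vertices by a thread unless they are already joined by a bar or thread. This gives a cycle $\Gamma_1$. Add the edge $p_0q_0$ below the ground, closing it into a cycle $\Gamma_0$. Add the edges $pp_0$ and $qq_0$ around the outside of the drawing. Call all vertices introduced so far *branch vertices*.

The edges other than threads form a forest. Indeed, the bars and arches of a chain form a path, and $pp_0q_0q$ is a separate path. Two link paths attach two private forks to each face chain. Every other link path ends at a pin, which has only one edge that is not a thread.

Properly 2-colour this forest. Replace each thread by a path of length $g$ or $g+1$, with parity matching the colours of its ends. We still call these paths threads. Call the resulting graph $G$.

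The graph $G$ is planar and bipartite. It has girth at least $g$, since every cycle contains a thread. It is 2-connected and has the spanning subgraph $F=\Gamma_0\cup\Gamma_1$. With ordinary forks it has maximum degree 3. With narrow forks it has maximum degree at most 4, and every branch vertex is an end of a thread.

### Correctness

A *witness* in a graph $H$ is a nonempty set $S$ with $\omega(H-S)>|S|$.

**Lemma 6.** *For either version of the forks, the following hold.*

1. *If $\psi$ is satisfiable, then $G$ has a witness consisting of branch vertices.*
2. *If $\psi$ is minimal, then $G$ is 1-tough, and every $G-e$ has a witness consisting of branch vertices.*
3. *If $\psi$ is redundant, then $G-e$ is 1-tough for some arch $e$.*

*Proof.* **From witnesses to solutions.** Let $S$ be a witness in $G$. If it met both cycles, then $\omega(F-S)\le|S|$. So it meets only one, and $\omega(F-S)\le|S|+1$. Consequently $S$ is independent in $F$, and no edge of $G-S$ joins different components of $F-S$.

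If $S$ missed $\Gamma_1$, the edges $pp_0$ and $qq_0$ would force $p_0,q_0\in S$, contradicting independence. Thus $S$ misses $\Gamma_0$, and the same edges force $p,q\in S$.

Let $X$ be the set of gadget vertices in $S$. It obeys (R0) and (R1). If an occupied cell had neither end of its arch in $S$, then a pin and $p$ would separate those ends on $\Gamma_1$. So (R2) holds.

For (R3), consider a link with $s'_0\notin S$. The first jump goes from $\gamma$ to $\gamma'$, so $s_1\in S$. Whenever $s_i\in S$ with $1\le i\le m$, independence gives $s'_i\notin S$. The vertices $s'_i$ and $s_{i+1}$ either lie on different members of $\{\gamma,\gamma',\Gamma_0\}$, or are separated on $\Gamma_1$ by $s_i$ and $p$, by $(\ddagger)$. In both cases $s_{i+1}\in S$. Hence $s_{m+1}\in S$.

Thus $X$ is a solution. By Lemma 5(a), $G$ is 1-tough when $\psi$ is unsatisfiable.

If $e$ is an arch of a clause $C$, the same argument applied to a witness in $G-e$ gives every rule except (R2) for $e$. Lemma 5(b) then shows that $\psi-C$ is satisfiable. This proves part 3.

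**From solutions to witnesses.** Extend a solution $X$ to a set $S$ as follows. Add $p$ and $q$. On each link, add $s_1,\dots,s_m$ if $s_{m+1}\in X$, and otherwise add $s'_1,\dots,s'_m$.

The set $S$ is independent in $F$ and misses $\Gamma_0$. Every edge outside $F$ either meets $S$ or is an arch whose ends lie in one component of $F-S$. Hence $\omega(G-S)=|S|+1$, proving part 1.

**Witnesses in $G-e$.** Let $\psi$ be minimal. There are five kinds of edges.

*Arches.* Extend the set from Lemma 5(c) as above.

*Jumps.* Let $e=s'_js_{j+1}$. Take the set from Lemma 5(c) for the link containing $e$. On this link add $s_i$ for $1\le i\le j$ and $s'_i$ for $j<i\le m$, and extend as above elsewhere. Every jump other than $e$ meets the resulting set, which is a witness in $G-e$.

*Bars and $p_0q_0$.* Extending a full set gives a set $S$ that is independent in $F$, meets both cycles, and meets every edge outside $F$. Then $G-S=F-S$ is a forest with $|S|$ components. So $S$ is a witness in $G-e$ whenever it avoids both ends of $e$.

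This is automatic for $p_0q_0$, and Lemma 5(d) provides it for the bars of gadgets. For a bar $s_js'_j$, take a full set containing both ports of its link. On that link use $s'_i$ for $i<j$ and $s_i$ for $i>j$. These vertices meet all its jumps and avoid the bar.

*The edges $pp_0$ and $qq_0$.* The ground pins together with $q_0$ form a witness in $G-pp_0$. Their removal cuts $\Gamma_0$ into as many pieces as there are removed vertices, and leaves $\Gamma_1$ as a further component. The other edge is symmetric.

*Edges of threads.* After deleting such an edge, one end of its thread is a cut vertex. ∎

Since $G$ is bipartite, $\tau(G)\le1$. Lemma 6 with ordinary forks therefore proves Proposition 3 for $t=1$.

## 5. The case $t<1$

Now $\lambda>1$. For a graph $Q$ with terminals $x,y$, let $\iota(X)$ be the number of components of $Q-X$ containing neither terminal.

**Lemma 7.** *There is a connected bipartite graph $Q$ with terminals $x,y$ in opposite colour classes, such that:*

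- *$Q+xy$ is planar, $Q$ has no cycle shorter than $g$, and $y$ has degree 1 in $Q$;*
- *the maximum degree of $Q$ is bounded in terms of $\lambda$ alone;*
- *every nonempty $X\subseteq V(Q)\setminus\{y\}$ satisfies*
$$\iota(X)\le\lambda|X|-1,\tag{1}$$
*with equality for some set $X_0$ containing $x$.*

*Proof.* First let $1<\lambda<2$, and put $\theta=\lambda-1$. Choose $n$ such that $\theta(n+1)$ is an integer and $\theta n\ge1$. Take a *ladder* with top and bottom paths
$$y\sim a_1\sim\cdots\sim a_n\sim x,\qquad b_1\sim\cdots\sim b_n,$$
and with edges $a_ib_i$ as *rungs*. Put
$$I=\{1\le i<n:\lfloor\theta(i+1)\rfloor>\lfloor\theta i\rfloor\},\qquad\text{so that}\qquad |I|=\lfloor\theta n\rfloor=\theta(n+1)-1 .$$
For each $i\in I$, add a vertex $d_i$ adjacent to $a_i$ and $a_{i+1}$, and a thread $d_i\sim x$. The vertex $d_i$ and the interior of this thread form a *spoke*.

Drawing the spokes above the ladder shows that $Q+xy$ is planar. The edges outside threads form a forest in which $x$ and $y$ are isolated. So thread lengths $g$ or $g+1$ can be chosen to give the required colouring and girth.

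For $X_0=\{x,a_1,\dots,a_n\}$, the components counted by $\iota$ are $n$ thread interiors, the bottom path and the spokes. Hence
$$\iota(X_0)=n+1+|I|=\lambda|X_0|-1 .$$

Suppose $X$ is a smallest counterexample to (1). It contains no vertex of degree 2 other than possibly $x$. Indeed, dropping such a vertex from $X$ lowers $\iota$ by at most 1, and such a vertex alone has $\iota=0$ because $Q+xy$ is 2-connected. In particular, $X$ avoids $b_1$, $b_n$ and all thread interiors.

Let $Z$ be the set of vertices $a_i,b_i$ in $X$. Call a rung *hit* if it meets $Z$, and *intact* otherwise. Call the components left by $X$ on the top and bottom paths *segments*.

*Case 1: $x\notin X$.* What remains of each spoke is attached to $x$. If $Z=\emptyset$, then $\iota(X)=0$. If $Z$ is nonempty and misses the top path, the first and last bottom segments are attached to the top path, so $\iota(X)\le|Z|-1$.

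If $Z$ meets the top path, exactly $|Z|$ segments contain no terminal. An intact rung then gives $\iota(X)\le|Z|-1$. If no rung is intact, then $|Z|\ge n$, and $\iota(X)\le|Z|\le\lambda|Z|-1$. So (1) holds in Case 1.

*Case 2: $x\in X$.* There are $|Z|+2$ segments. Let $\rho$ be the number of maximal runs of intact rungs, and choose one rung from each run. Each chosen rung meets a segment met by no earlier one. So the chosen rungs form a forest on the segments, and at most $|Z|+1-\rho$ components counted by $\iota$ meet the ladder.

Each spoke contains at most one further component, and only if $d_i\in X$ or rungs $i$ and $i+1$ are both hit.

If $\rho=0$, then $|Z|\ge n$, and
$$\iota(X)\le|Z|+1+|I|\le\lambda(|Z|+1)-1\le\lambda|X|-1 .$$

Let $\rho\ge1$. A maximal run $i,\dots,j$ of hit rungs spans $\lfloor\theta j\rfloor-\lfloor\theta i\rfloor$ spokes. This is at most $\theta(j-i+1)+1$. The final $+1$ can be dropped if $i=1$. It can also be dropped if $j=n$, because $\lfloor\theta n\rfloor=\theta(n+1)-1$. There are $\rho-1$ other hit runs, and the total length of all hit runs is at most $|Z|$. If $X$ contains $\delta$ of the vertices $d_i$, then
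$$\iota(X)\le(|Z|+1-\rho)+(\theta|Z|+\rho-1)+\delta\le\lambda(|X|-1).$$
So (1) holds in Case 2 too, a contradiction.

For $\lambda\ge2$, put $L=\lfloor\lambda\rfloor-1$ and start with the graph for $\lambda-L\in[1,2)$. If $\lambda-L=1$, use the single edge $xy$ and $X_0=\{x\}$. Attach $L$ new leaves to each vertex of $X_0$. This raises $\iota(X)$ by at most $L|X|$, with equality for $X_0$. Putting new leaves into $X$ never increases $\iota$. ∎

Delete edges from $Q$ for as long as it stays connected and satisfies (1). Deleting edges cannot decrease $\iota$, so equality for $X_0$ persists, as do the other properties. The resulting graph, still called $Q$, depends only on $t$ and $g$.

Take $G$ with narrow forks. At each branch vertex $v$, choose an incident thread edge $vy_v$. Replace it by a copy $Q_v$ of $Q$, with $x=v$ and $y=y_v$. The resulting graph $G^*$ is planar and bipartite, has girth at least $g$, and has maximum degree bounded in terms of $t$. Define $H^*$ in the same way for $H=G-e$, where $e$ is not a chosen edge.

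**Witnesses lift.** Let $H$ be $G$ or such a graph $G-e$. Let $D$ be a witness in $H$ consisting of branch vertices, and let $S$ be the union of the copies of $X_0$ at the vertices of $D$. Then
$$\omega(H^*-S)=\omega(H-D)+|D|(\lambda|X_0|-1)>\lambda|S| .\tag{2}$$

**If $H$ is 1-tough, then $H^*$ is $t$-tough.** Suppose $S$ is a smallest nonempty set with $\omega(H^*-S)>\lambda|S|$. Each $y_v$ has degree 2 and is not a cut vertex, so $S$ contains no $y_v$. Put $D=S\cap V(H)$ and $S_v=S\cap V(Q_v)$. We delete $S$ in stages.

If $D\ne\emptyset$, first delete $D$ and the sets $S_v$ for branch vertices $v\in D$. Summing over those $v$, the number of components is at most
$$|D|+\sum_v(\lambda|S_v|-1),$$
which is at most $\lambda$ times the number of deleted vertices.

If $D=\emptyset$, first delete one nonempty $S_v$. Since $H-vy_v$ is connected, this leaves at most $1+\iota(S_v)\le\lambda|S_v|$ components.

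In either case, each remaining nonempty $S_v$ adds at most $\iota(S_v)+1\le\lambda|S_v|$ components. Hence $\omega(H^*-S)\le\lambda|S|$, a contradiction.

By Lemma 6, these two facts settle the satisfiable and redundant cases.

**Minimality.** Let $\psi$ be minimal. Then $G^*$ is $t$-tough. Deleting one copy of $X_0$ leaves $\lambda|X_0|>1$ components, so $\tau(G^*)=t$. By (2), deleting an edge outside the copies of $Q$ lowers the toughness. For an edge $e$ of $Q_v$, one of the following holds.

- $Q-e$ violates (1) for some $X$. Then the copy of $X$ leaves at least $\iota(X)+1>\lambda|X|$ components in $G^*-e$.
- $e$ is a bridge of $Q$ that does not separate $x$ from $y$. Then $G^*-e$ is disconnected.
- $e$ separates $x$ from $y$ in $Q$. Let $w$ be the other end of the thread containing $vy_v$. Deleting the copy of $X_0$ at $w$ separates $y_v$ from $v$ in $G^*-e$. It therefore leaves at least $\lambda|X_0|+1$ components.

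This proves Proposition 3 for $t<1$.

## 6. The case $t>1$

Put $T=\lceil t\rceil$ and $r=\lceil2t\rceil$, so that $r-1\ge2t-1\ge t$. Choose an integer $m\ge3T$ such that $c=\lambda m-1$ is an integer with $c\ge2t$.

### The gadget

The graph $Q$ has $m$ independent *hubs* and $c$ disjoint *modules*. A module consists of a *core* clique of size $m(r-1)$ and one *small clique* of size $r$ for each hub. One vertex of each small clique, its *contact*, is joined to the corresponding hub. The other vertices of the small cliques are joined to the core by a perfect matching. Thus every vertex of a small clique has degree $r$.

In this section, $\iota(X)$ is the number of components of $Q-X$ containing no hub, and $X^\circ$ is the set of non-hub vertices of $X$. We claim:

(P) *If $X$ contains no contact and $\iota(X)\ge1$, then $\iota(X)+1\le\lambda|X|$.*

Call a small clique *detached* if all its edges to the core meet $X$. Let $d$ be the number of detached cliques. Then $|X^\circ|\ge(r-1)d\ge td$. Within a module, each remaining component either comes from a detached clique or contains all that remains of the core.

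If $X$ contains all hubs, then $\iota(X)+1\le c+d+1\le\lambda|X|$.

Otherwise, fix a hub $h\notin X$. The component of a core can be hub-free only if the small clique of $h$ in that module is detached. That clique is attached to $h$ and is not counted by $\iota$. Hence $1\le\iota(X)\le d$. If $X$ contains some hub, then
$$|X|\ge(2t-1)d+1\ge t(d+1)\ge t(\iota(X)+1).$$
If $X$ contains no hub, each hub-free component lies in a core all of whose $m$ small cliques are detached. Then $\lambda|X|\ge d\ge2\iota(X)\ge\iota(X)+1$. This proves (P).

Now delete edges inside cores for as long as (P) remains true, and call the result $Q$ again.

**Lemma 8.** *Let $X\subseteq V(Q)$ contain no contact and miss some hub. Then $\omega(Q-X)\le1+\lambda|X^\circ|$. If $\omega(Q-X)\ge2$, then also $\omega(Q-X)\le\lambda|X|$.*

*Proof.* For a module $N$, apply (P) to $X\cap V(N)$ together with all hubs. This gives $\omega(N-X)\le1+\lambda|X\cap V(N)|$.

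Each surviving hub joins components from all $c$ modules. If the surviving hubs lie in $j\ge1$ components of $Q-X$, it follows that
$$\omega(Q-X)\le c+\lambda|X^\circ|-j(c-1).$$
This gives the first assertion, and the second when $j\ge2$. When $j=1$, the second assertion is (P). ∎

### The reduction

Take $G$ with ordinary forks, and let $H$ be $G$ or $G-e$. Form $H^*$ by replacing each vertex $v$ with a copy $Q_v$ of $Q$. Replace each edge $uv$ with $T$ edges between hubs of $Q_u$ and hubs of $Q_v$, using each hub at most once. We regard $(G-e)^*$ as a spanning subgraph of $G^*$. The maximum degree is bounded in terms of $t$.

**Witnesses lift.** Let $D$ be a witness in $H$, and let $S$ consist of all hubs of the copies $Q_v$ with $v\in D$. Then
$$\omega(H^*-S)\ge|D|+1+c|D|=\lambda|S|+1 .\tag{3}$$

**If $H$ is 1-tough, then $H^*$ is $t$-tough.** Suppose $\omega(H^*-S)\ge2$ and $\omega(H^*-S)>\lambda|S|$. Choose such an $S$ with as few contacts as possible.

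Suppose $S$ contains a contact $z$, adjacent to the hub $h$. The neighbours of $z$ other than $h$ form a clique.

- If $h\in S$, drop $z$ from $S$. The number of components does not decrease.
- If $h\notin S$ and $h$ is not isolated in $H^*-S$, replace $z$ by $h$. Again the number of components does not decrease.
- If $h$ is isolated, replace its $c$ contacts by $h$. This loses at most one component and saves $c-1\ge t$ vertices. At least two components remain, since there were more than $\lambda c\ge2$.

Each case contradicts the choice of $S$. So $S$ contains no contact.

Let $D$ be the set of vertices $v$ for which $S$ contains all hubs of $Q_v$. Let $E'$ be the set of edges of $H-D$ all of whose $T$ representatives meet $S$. Put $S_v=S\cap V(Q_v)$ and $\omega_v=\omega(Q_v-S_v)$. Using surviving representatives of a spanning forest of $H-D-E'$, we obtain
$$\omega(H^*-S)\le\omega(H-D-E')+\sum_{v\in D}\omega_v+\sum_{v\notin D}(\omega_v-1).\tag{4}$$
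We have three bounds:

- $\omega_v\le\lambda|S_v|-1$ for $v\in D$, by (P);
- $\omega_v-1\le\lambda|S_v^\circ|$ for $v\notin D$, by Lemma 8;
- $|E'|\le\lambda\sum_{v\notin D}|S_v\setminus S_v^\circ|$, because $T\ge t$ and each hub is used at most once.

If $D$ or $E'$ is nonempty, then $\omega(H-D-E')\le|D|+|E'|$, since $H$ is 1-tough and has no bridge. So (4) is at most $\lambda|S|$.

If both are empty, (4) forces $\omega_v\ge2$ for some $v$. Lemma 8 gives $\omega_v\le\lambda|S_v|$ for that $v$, and again (4) is at most $\lambda|S|$. Both cases contradict the choice of $S$.

By Lemma 6, this settles the satisfiable and redundant cases.

**Minimality.** Let $\psi$ be minimal. Then $G^*$ is $t$-tough. Deleting the hubs of one copy of $Q$ leaves at least $c+1=\lambda m$ components, so $\tau(G^*)=t$. There are three kinds of edges.

- Deleting an edge incident with a small clique leaves a vertex of degree $r-1<2t$. Its neighbourhood shows that the graph is not $t$-tough.
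- Deleting a core edge makes (P) fail for some $X$. In the whole graph, the copy of $X$ then leaves at least $\iota(X)+1>\lambda|X|$ components.
- Let $e'$ represent an edge $e$ of $G$. Take the set $S$ from (3) for $H=G-e$. Add one end of each of the other $T-1$ representatives of $e$. In $G^*-e'$ this set leaves at least $\lambda|S|+1>\lambda(|S|+T-1)$ components.

This completes the proof of Proposition 3, and hence of Theorem 1. ∎

## 7. Regular bipartite graphs

*Proof of Theorem 2.* Fix $r\ge3$. Take $G$ from Section 4 with ordinary forks and $g=2r+1$. Its colour classes have equal size, because $F$ is a 2-factor. So the sum of $r-\deg v$ is the same number $M$ on both classes. The interior of one thread shows that $M\ge r$.

Choose an edge of $\Gamma_1$ at $p$. Subdivide it by inserting, starting from $p$, the path
$$P_1\,x_1\,P_2\,x_2\cdots P_{2M}\,x_{2M},$$
where each $P_i$ has $2r$ vertices. The graph stays bipartite, and the vertices $x_i$ alternate in colour. Add edges as follows.

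- Complete each $P_i$ to $K_{r,r}$ minus the edge joining the ends of $P_i$.
- Join each $x_i$ to one old vertex of the opposite colour, so that every old vertex reaches degree $r$. For $x_{2M}$, choose a vertex other than its existing old neighbour.
- Add an $(r-3)$-regular bipartite graph between the two colour classes of the vertices $x_i$.

The result $G'$ is a simple $r$-regular bipartite graph.

The first part of the proof of Lemma 6 uses only the two spanning cycles and the presence of the specified edges. It applies unchanged to $G'$, so $G'$ is 1-tough if $\psi$ is unsatisfiable.

If $\psi$ is satisfiable, add all $x_i$ to the witness from Lemma 6(1). The enlarged set is independent on the lengthened cycle. Every new edge outside that cycle either meets the set or lies within one $P_i$. So the set is a witness in $G'$. ∎
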